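# Weak separating automata for parity games need quasi-polynomially many states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Daviaud, Fijalkow, Jurdziński, Lazić and Parys proved a quasi-polynomial lower bound for *strong* separating automata, which reject every word with odd limsup. They asked whether such a bound holds for automata that only separate paths in small even graphs from paths in small odd graphs. For deterministic automata we show that it does. With $n$ vertices and $2\le d\le n^2$ priorities, the optimal number of states is $n^{\Theta(\log(2+d/\log n))}$, even if the automaton also reads the names of the vertices. The best previous lower bound was $n$. For unrestricted nondeterministic safety automata the answer is negative: $O(n^3d)$ states suffice.

## 1. Introduction

### Definitions

Write $[n]=\{1,\dots,n\}$ and $\lg=\log_2$. An *$(n,d)$-graph* is a directed graph on a subset of $[n]$ in which every edge has a priority in $[d]$ and every vertex has an outgoing edge. Loops and parallel edges are allowed. The graph is *even* if the largest priority on every cycle, equivalently on every closed walk, is even. *Odd* graphs are defined likewise. Paths may repeat vertices.

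A path $v_1\xrightarrow{p_1}v_2\xrightarrow{p_2}\cdots$ has two standard encodings:

- the *plain* encoding $p_1p_2\cdots$, used in [6];
- the *named* encoding $(v_1,p_1)(v_2,p_2)\cdots$, used in [2, 10].

A *safety automaton* accepts an infinite word if some run on it avoids the rejecting states. An automaton is a **weak $(n,d)$-separator** if it accepts the encodings of all infinite paths in even $(n,d)$-graphs and rejects the encodings of all infinite paths in odd $(n,d)$-graphs. In the notation of [6], it separates $\mathrm{EvenCycles}_{n,d}$ from $\mathrm{OddCycles}_{n,d}$. It is **strong** if it also rejects every word whose priorities have odd limsup.

We call a separator plain or named according to the encoding it reads. A plain separator can be viewed as a named one that ignores names, so lower bounds for named separators apply to both kinds.

Any deterministic safety weak separator reduces parity games to safety games by a product construction [2, 6]. Strength is not needed for this reduction.

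### Previous results

**Upper bound.** Separators of quasi-polynomial size arise from the algorithms of Calude et al. [3] and of Jurdziński and Lazić [9]. By [9] and [6, §§2.3, 4.1], there is a deterministic plain strong safety $(n,d)$-separator with at most
$$
1+2n\binom{\lceil\lg n\rceil+\lceil d/2\rceil+1}{\lceil d/2\rceil}\tag{1}
$$
states.

**Strong separators.** The main theorem of [6] says that, for even $d$, every plain strong safety separator, deterministic or not, has at least $\binom{\lfloor\lg n\rfloor+d/2-1}{\lfloor\lg n\rfloor}$ states. The theory of universal graphs [4] extends this result to related models, all of which are strong. The proof in [6] uses the fact that the safely reachable part of a strong separator contains no odd cycle. This can fail for weak separators, and [6, §6] asks whether a quasi-polynomial bound holds for them as well.

**Weak separators.** Kozachinskiy and Vyalyi [10] studied this question for deterministic named separators. They proved a lower bound of $\exp(\Omega(n^5/t^4))$ for automata required to accept within $t$ steps, which is informative only for $t=O(n^{5/4})$. Without a time restriction, they note that no lower bound better than $n$ is known. I know of no later improvement.

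### New results

**Theorem 1.** For $n\ge2$ and $2\le d\le n^2$, the least number of states of a deterministic safety weak $(n,d)$-separator, plain or named, is
$$
n^{\Theta(\lg(2+d/\lg n))},
$$
with absolute implied constants.

For $d=n$, this raises the lower bound from $n$ to $n^{\Omega(\log n)}$. In the stated range, polynomial size is possible exactly when $d=O(\log n)$. Polynomial-time algorithms for parity games have recently been announced (see [5] and its references). Theorem 1 shows that the product with a deterministic separator cannot match them.

The lower bound follows from explicit estimates.

**Theorem 2.** Let $K,h\ge1$ be integers and let $d\ge2Kh+2$. Suppose that a deterministic safety weak $(n,d)$-separator has $N$ states.

(a) If it is plain and $n\ge3^{K+1}$, then $N\ge(h/4)^{K/2}$.

(b) If it is named, $h=16^z$ for an integer $z\ge3$, and $n\ge\bigl(19^K(h+3)\bigr)^3$, then $N\ge2^{(z-2)K-1}$.

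Part (b) uses only graphs without parallel edges in which the priority of an edge depends only on its source. When $n$ and $d/\lg n$ tend to infinity, part (a) gives
$$
N\ge n^{(\gamma-o(1))\lg(d/\lg n)},\qquad \gamma=\frac1{2\lg3}>0.315 .
$$

Richer acceptance conditions do not remove the obstacle.

**Corollary 3.** Suppose that $d\le n^2$ and $d/\lg n\to\infty$. Every deterministic parity automaton with $O(\log n)$ priorities that is a weak $(n,d)$-separator, plain or named, has $n^{\Omega(\lg(d/\lg n))}$ states.

Some restriction on nondeterminism is necessary, however.

**Theorem 4.** There is a nondeterministic plain safety weak $(n,d)$-separator with $O(n^3d)$ states.

Theorems 1 and 4 answer the question of [6] for deterministic and nondeterministic automata, respectively.

### Outline

The lower bound does not use universal trees. We build an even graph and an odd graph together, and track the states that can be reached both by a path of the even graph and by a path of the odd graph.

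Each level of the construction adds a loop containing two large priorities, one even and one odd. The two graphs order these priorities differently. As long as the automaton cannot tell the two orders apart, we keep going around the loop. A state from which it can tell them apart either works for few values of the odd priority, or leads to many different states. In both cases a certain fractional covering number drops by a factor $h^{\Omega(1)}$, while the graphs grow by only a constant factor.

Section 2 gives the construction, and Section 3 proves Theorem 2(a). Sections 4 and 5 handle vertex names. Sections 6 and 7 prove the remaining statements.

## 2. Gadgets

Fix a deterministic safety weak $(n,d)$-separator with state set $Q$ and initial state $q_0$, and put $N=|Q|$. We may assume that its transition function is total and that its rejecting states are absorbing. Write $q\cdot x$ for the state reached from $q$ by reading $x$. For $\mu:Q\to\mathbb R_{\ge0}$ and $X\subseteq Q$, put $\mu(X)=\sum_{q\in X}\mu(q)$. The *weight* of $\mu$ is $\mu(Q)$.

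### 2.1 Words and covers

A *gadget* $U$ consists of:

- a finite set $V$ of vertices, each with a priority $\pi(a)$;
- nonempty sets $\mathrm{In}(U),\mathrm{Out}(U)\subseteq V$;
- two edge sets $E_0,E_1\subseteq V\times V$, such that the largest priority on every $E_0$-cycle is even and the largest priority on every $E_1$-cycle is odd.

A *labelling* $S$ of $U$ is a finite multiset of *tokens* $(a,v)\in V\times[n-1]$. If $(a,v)$ occurs in $S$, we call $v$ a *name* of $a$. We write $|S|$ for the number of tokens, counted with multiplicity, and $S'\le S$ for inclusion of multisets.

An *even word* of $(U,S)$ is a word
$$
(v_1,\pi(a_1))\cdots(v_\ell,\pi(a_\ell)),\qquad \ell\ge1,
$$
where $a_1,\dots,a_\ell$ is an $E_0$-path from $\mathrm{In}(U)$ to $\mathrm{Out}(U)$ and each $v_i$ is a name of $a_i$. *Odd words* are defined using $E_1$. Put
$$
R_{U,S}(q)=\{u\in Q:\ u=q\cdot x=q\cdot y\text{ for some even word }x\text{ and odd word }y\}.
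$$

We say that $(U,S)$ *fools* $q$ if, for every $\ell$, there are an even word $x$ and an odd word $y$, both of length at least $\ell$, with $q\cdot x=q\cdot y$. Adding tokens can only enlarge $R_{U,S}(q)$ and the set of fooled states.

A function $\mu:Q\to\mathbb R_{\ge0}$ is a **cover** of $(U,S)$ if
$$
\mu(R_{U,S}(q))\ge1\quad\text{for every state }q\text{ that }(U,S)\text{ does not fool.}
$$

Finally, $(U,S)$ is *realizable* if all its even words encode finite paths in a single even $(n,d)$-graph and all its odd words encode finite paths in a single odd $(n,d)$-graph. For a plain separator, names are erased in this definition.

**Lemma 5.** If $(U,S)$ is realizable, then each of its covers has weight at least $1$.

*Proof.* It suffices to show that $q_0$ is not fooled. Suppose that $q_0\cdot x=q_0\cdot y$ for an even word $x$ and an odd word $y$ with $|y|\ge nN$.

The path of $x$ extends to an infinite path in the even graph, so $q_0\cdot x$ is not rejecting. Hence the run on $y$ visits no rejecting state. Along the path of $y$ in the odd graph, some pair (vertex, automaton state) occurs twice. Repeating the segment between these occurrences forever gives an accepted infinite path in an odd graph. This is a contradiction. ∎

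This lemma is the only use of the acceptance condition in the proof of Theorem 2. Exchanging the roles of $x$ and $y$ proves it, and hence Theorem 2, for the reachability automata used in [2, 10].

### 2.2 The construction

Fix $h\ge1$. The gadget $U_0$ has no edges and one vertex, of priority $2$, which lies in both $\mathrm{In}$ and $\mathrm{Out}$.

Let $U$ be a gadget whose priorities are at most an even number $b$. Put
$$
p_i=b+2i\quad(0\le i\le h),\qquad m_j=b+2j-1\quad(1\le j\le h).
$$
Thus $p_i$ is even, $m_j$ is odd, and $p_i>m_j$ exactly when $i\ge j$.

The *probe* $P$ of $U$ consists of an *inner copy* of $U$ and new *fan vertices* $f_0,\dots,f_h$, where $f_i$ has priority $p_i$. In both edge sets, every $f_i$ has an edge to every $\mathrm{In}$-vertex of the inner copy. The set $\mathrm{In}(P)$ is the fan, and $\mathrm{Out}(P)$ is the $\mathrm{Out}$-set of the inner copy.

For $j\in[h]$, the gadget $U[j]$ has the following disjoint parts:

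- a copy $A$ of $U$;
- a copy $L$ of $P$, the *loop probe*;
- a vertex $g$ of priority $m_j$;
- copies $F_s$ of $P$, the *exit probes*.

There is one exit probe in Section 3 and there are two in Section 5. The parts are joined by all edges of the following kinds.

| From | To | Edge set |
|---|---|---|
| $\mathrm{Out}(A)$ | $f_i$ in $L$, for $i\ge j$ | $E_0$ only |
| $\mathrm{Out}(A)$ | $f_i$ in $L$, for $i<j$ | $E_1$ only |
| $\mathrm{Out}(L)$ | $g$ | both |
| $g$ | $\mathrm{In}(A)$ | both |
| $\mathrm{Out}(A)$ | $\mathrm{In}(F_s)$ | both |

Set $\mathrm{In}(U[j])=\mathrm{In}(A)$ and $\mathrm{Out}(U[j])=\mathrm{Out}(A)\cup\bigcup_s\mathrm{Out}(F_s)$.

A simple cycle avoiding $g$ lies in one copy of $U$. A simple cycle through $g$ consists of $g$, one fan vertex $f_i$ of $L$, and vertices of priority at most $b$. Its largest priority is $p_i$ if it is an $E_0$-cycle, and $m_j$ if it is an $E_1$-cycle. So $U[j]$ is a gadget, with priorities at most $b+2h$. Its vertex set does not depend on $j$.

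### 2.3 Cuts

Let $S$ be a labelling of $P$, and let $S^\circ$ be its restriction to the inner copy. For $u\in Q$ and $0\le i\le h$, put
$$
X_i(u,S)=\bigcup_{v\text{ a name of }f_i}R_{U,S^\circ}\bigl(u\cdot(v,p_i)\bigr).
$$
Then $X_i(u,S)\subseteq R_{P,S}(u)$. Define
$$
\mathrm{Cut}(u,S)=\{j\in[h]:\ X_i(u,S)\cap X_{i'}(u,S)=\emptyset\text{ whenever }i<j\le i'\}.
$$
Deleting tokens can only enlarge $\mathrm{Cut}(u,S)$.

**Lemma 6.** Suppose that $S$ gives every fan vertex a name, that $\mu$ covers $(U,S^\circ)$, and that $(P,S)$ does not fool $u$. Then
$$
\mu(R_{P,S}(u))\ge|\mathrm{Cut}(u,S)|.
$$

*Proof.* Let $v$ be a name of $f_i$. If $(U,S^\circ)$ fooled $u\cdot(v,p_i)$, then $(P,S)$ would fool $u$. Hence $\mu(X_i(u,S))\ge1$ for every $i$.

If $i<i'$ both lie in $\mathrm{Cut}(u,S)$, then the definition with $j=i'$ shows that $X_i(u,S)$ and $X_{i'}(u,S)$ are disjoint. Summing over $i\in\mathrm{Cut}(u,S)$ proves the lemma. ∎

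For a labelling $S$ of $U[j]$, write $S_A,S_L,S_s$ for its restrictions to $A,L,F_s$.

**Lemma 7.** Suppose that $S$ gives $g$ a name and that $(U[j],S)$ does not fool $q$. Then there is a state $\hat q$, not fooled by $(U,S_A)$, such that every $u\in R_{U,S_A}(\hat q)$ has the following properties.

1. $j\in\mathrm{Cut}(u,S_L)$.
2. $u\in R_{U[j],S}(q)$.
3. For each exit probe $F_s$, the pair $(P,S_s)$ does not fool $u$, and $R_{P,S_s}(u)\subseteq R_{U[j],S}(q)$.

*Proof.* Fix a name $v$ of $g$. Write $q'\to q''$ if there are
$$
u\in R_{U,S_A}(q'),\qquad i<j\le i',\qquad u'\in X_i(u,S_L)\cap X_{i'}(u,S_L)
$$
such that $q''=u'\cdot(v,m_j)$.

In this situation there is an $E_0$-path that runs through $A$, then $f_{i'}$, then the inner copy of $L$, and then $g$. With suitable names, it takes the automaton from $q'$ through $u$ and $u'$ to $q''$. There is also such an $E_1$-path, using $f_i$ instead of $f_{i'}$.

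The vertex $g$ has edges to all of $\mathrm{In}(A)$. So a chain $q\to\cdots\to q'$ of $\ell$ steps supplies two words of length at least $\ell$, both taking $q$ to $q'$. Prefixing the first to an even word of $(U[j],S)$ gives an even word, and prefixing the second to an odd word gives an odd word.

Suppose that an infinite chain starts at $q$. Every state $q'$ on it has $R_{U,S_A}(q')\ne\emptyset$, and the words of $A$ are words of $U[j]$. The prefixes just described then show that $q$ is fooled, a contradiction. Hence some chain from $q$, possibly of length zero, ends in a state $\hat q$ with no successor.

Property 1 holds because $\hat q$ has no successor. The prefixes leading from $q$ to $\hat q$ show that $(U[j],S)$ does not fool $\hat q$, and that
$$
R_{U[j],S}(\hat q)\subseteq R_{U[j],S}(q).
$$
An even word of $A$, alone or followed by an even word of $F_s$, is an even word of $U[j]$. The same holds for odd words. This gives properties 2 and 3, and shows that $(U,S_A)$ does not fool $\hat q$. ∎

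## 3. Plain separators: proof of Theorem 2(a)

The automaton ignores names, so give every vertex the single name $1$ and omit labellings from the notation. Use one exit probe.

We construct gadgets $U_k$, with priorities at most $2+2kh$, that have covers of weight at most $N(2/\sqrt h)^k$. The constant function $1$ covers $U_0$.

Suppose that $\mu$ covers $U=U_k$. Take $b=2+2kh$ and $r=\lceil\sqrt h\rceil$. For $j\in[h]$, define
$$
Z_j=\{u\in Q:\ j\in\mathrm{Cut}(u),\ |\mathrm{Cut}(u)|<r\},
\qquad
\mu_j=\mu\,\mathbf 1_{Z_j}+\frac{\mu}{r}.
$$

We claim that $\mu_j$ covers $U[j]$. Let $q$ be a state that $U[j]$ does not fool. Take $\hat q$ from Lemma 7 and put $T=R_U(\hat q)$. Then $\mu(T)\ge1$ and $T\subseteq R_{U[j]}(q)$. There are two cases.

- If $T\subseteq Z_j$, then $\mu_j(R_{U[j]}(q))\ge\mu(T)\ge1$.
- Otherwise, take $u\in T\setminus Z_j$. By property 1 of Lemma 7, $|\mathrm{Cut}(u)|\ge r$. Property 3 and Lemma 6 give $\mu(R_{U[j]}(q))\ge r$, so again $\mu_j(R_{U[j]}(q))\ge1$.

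Every state belongs to at most $r-1$ of the sets $Z_j$. Therefore
$$
\frac1h\sum_{j=1}^h\mu_j(Q)\le\Bigl(\frac{r-1}{h}+\frac1r\Bigr)\mu(Q)\le\frac2{\sqrt h}\,\mu(Q).
$$
Choose $j$ minimizing $\mu_j(Q)$ and set $U_{k+1}=U[j]$. This completes the induction.

It remains to realize $U_K$. Apply the following steps separately to each of its two edge sets.

1. Delete the fan vertices with no incoming edge. No word uses them, since $\mathrm{In}(U_K)$ contains no fan vertex.
2. Add a new vertex $\bot$ and an edge to it from every other vertex. Give each edge the priority of its source.
3. Add a loop at $\bot$, of priority $2$ for $E_0$ and priority $1$ for $E_1$.
4. In every probe, at every level, merge the remaining fan vertices into one vertex, keeping all edges and their priorities.

The vertices merged in step 4 have identical in-neighbours and identical out-neighbours, none of which is a fan vertex. So each closed walk after merging comes from a closed walk with the same priorities before merging. We obtain an even graph and an odd graph containing the required paths.

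Apart from $\bot$, these graphs have $a_K$ vertices, where $a_0=1$ and $a_{k+1}=3a_k+3$. Thus $a_K=(5\cdot3^K-3)/2<3^{K+1}\le n$, and $U_K$ is realizable. Lemma 5 gives $N(2/\sqrt h)^K\ge1$. ∎

## 4. Two inequalities for random multisets

The preceding proof used the fact that the loop probe and the exit probe have the same cuts. For a named separator, the two probes must use different names, and the automaton may treat them differently. We will choose names at random and compare the probes using the lemma below.

Let $I$ be a finite set and let $\lambda:I\to\mathbb R_{>0}$. Under $\Pr_\lambda$, let $S$ be a random multiset on $I$ whose multiplicities are independent Poisson variables with means $\lambda(i)$. A family $D$ of multisets is a *down-set* if it is closed under deleting tokens. Put
$$
\mathrm{dist}(S,D)=\min\{|S|-|S'|:\ S'\le S,\ S'\in D\},
$$
with value $\infty$ if $D$ is empty.

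We use Harris's inequality [8]: if $\varphi$ and $\psi$ are bounded, coordinatewise nonincreasing functions of finitely many independent real random variables, then $\mathbb E[\varphi\psi]\ge\mathbb E[\varphi]\,\mathbb E[\psi]$.

The two parts of the lemma are versions of tools from percolation theory: the sprinkling inequality of Aizenman et al. [1] and the steepness argument of Grimmett and Piza [7].

**Lemma 8.** For every down-set $D$ and integer $\ell\ge0$:

(a) $\Pr_{2\lambda}[\mathrm{dist}(S,D)\le\ell]\le2^\ell\Pr_\lambda[D]$;

(b) $\Pr_{8\lambda}[D]\cdot\Pr_\lambda[\mathrm{dist}(S,D)>\ell]\le8^{-\ell-1}$.

*Proof.* Both statements are trivial if $D$ is empty, so assume that it is not.

(a) Sample $S$ from $\Pr_{2\lambda}$ and delete each token independently with probability $1/2$. The result has law $\Pr_\lambda$. If $\mathrm{dist}(S,D)\le\ell$, there are at most $\ell$ tokens whose deletion ensures that the result lies in $D$. They are all deleted with probability at least $2^{-\ell}$.

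(b) The quantity
$$
|S|-\mathrm{dist}(S,D)=\max\{|S'|:\ S'\le S,\ S'\in D\}
$$
is nonnegative and nondecreasing in $S$. Hence $\varphi(S)=8^{\mathrm{dist}(S,D)-|S|}$ is bounded and nonincreasing, as is $\mathbf 1_D$. Harris's inequality gives
$$
\mathbb E_{8\lambda}[\varphi\,\mathbf 1_D]\ge\mathbb E_{8\lambda}[\varphi]\,\Pr\nolimits_{8\lambda}[D].
$$
Let $\Lambda=\sum_i\lambda(i)$. For every multiset $S$,
$$
8^{-|S|}\Pr\nolimits_{8\lambda}[\{S\}]=e^{-7\Lambda}\Pr\nolimits_\lambda[\{S\}].
$$
Substituting this in both expectations and cancelling $e^{-7\Lambda}$ yields
$$
1\ge\Pr\nolimits_\lambda[D]\ge\mathbb E_\lambda\bigl[8^{\mathrm{dist}(S,D)}\bigr]\Pr\nolimits_{8\lambda}[D].
$$
The last expectation is at least $8^{\ell+1}\Pr_\lambda[\mathrm{dist}(S,D)>\ell]$. ∎

## 5. Named separators: proof of Theorem 2(b)

Use two exit probes, and put
$$
r=2^z,\qquad h=16^z,\qquad B=19^K(h+3),\qquad t=4\ln B.
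$$

A labelling is *rich* if every vertex has more than $2z$ tokens. A *robust cover* of $(U,S)$ is a function that covers $(U,S')$ for every $S'\le S$ with $|S|-|S'|\le2z$.

For rich $S$, let $w(U,S)$ be the least weight of a robust cover, or $\infty$ if there is none. When finite, this minimum is attained, since it is the value of a finite linear program. If $S$ is not rich, put $w(U,S)=0$.

A *rate function* for a gadget is a map $c:V\to[t,\infty)$, with *total rate* $\sum_a c(a)$. In a *random labelling of rate $c$*, the tokens $(a,v)$ have independent Poisson multiplicities with means $c(a)/(n-1)$. From now on, $\Pr_c$ and $\mathbb E_c$ refer to this distribution.

**Proposition 9.** For every $k\ge0$ there are a gadget $U_k$, with priorities at most $2+2kh$, and a rate function $c_k$, with total rate $C_k$, such that
$$
C_k\le\bigl(19^k(h+3)-(h+2)\bigr)t
\qquad\text{and}\qquad
\mathbb E_{c_k}[w(U_k,S)]\le N(4/r)^k.
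$$

*Proof.* For $k=0$, give the vertex of $U_0$ rate $t$. The constant function $1$ is a robust cover for every rich labelling.

For the inductive step, let $U=U_k$, $c=c_k$, $b=2+2kh$ and $W=\mathbb E_c[w(U,S)]$. Every labelling has positive probability and $W$ is finite. So every rich labelling of $U$ has a robust cover.

**Step 1: the rates.** Let $\hat c$ be the rate function on the probe $P$ that equals $c$ on the inner copy and $t$ on each fan vertex. Define $c_{k+1}$ to be
$$
c\text{ on }A,\qquad 16\hat c\text{ on }L,\qquad \hat c\text{ on each of }F_1,F_2,\qquad t\text{ on }g.
$$
Then
$$
C_{k+1}=C_k+18\bigl(C_k+(h+1)t\bigr)+t=19C_k+(18h+19)t,
$$
which satisfies the required bound.

Choose $j\in[h]$ uniformly. Independently, choose a random labelling $S$ of rate $c_{k+1}$. The five random objects $j,S_A,S_L,S_1,S_2$ are independent.

**Step 2: bad states.** For $u\in Q$, define the following down-sets of labellings $S'$ of $P$:
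$$
D_j(u)=\{S':j\in\mathrm{Cut}(u,S')\},\qquad D(u)=\{S':|\mathrm{Cut}(u,S')|\ge r\}.
$$
Call $u$ *bad* if both of the following hold:

- (B1) $\mathrm{dist}(S_L,D_j(u))\le2z$;
- (B2) $\mathrm{dist}(S_s,D(u))>z$ for at least one $s\in\{1,2\}$.

Fix $u$, and put
$$
\alpha=\Pr\nolimits_{8\hat c}[D(u)],\qquad \beta=\Pr[\mathrm{dist}(S_1,D(u))>z].
$$
Lemma 8(b) gives $\alpha\beta\le8^{-z-1}$. Lemma 8(a), averaged over $j$, gives
$$
\Pr[\text{(B1)}]\le\frac{4^z}{h}\sum_{i=1}^h\Pr\nolimits_{8\hat c}[D_i(u)]
=\frac{4^z}{h}\,\mathbb E_{8\hat c}|\mathrm{Cut}(u,\cdot)|
\le4^z\Bigl(\frac rh+\alpha\Bigr).
$$
Event (B2) is independent of (B1) and has probability at most $\min(1,2\beta)$. Hence
$$
\Pr[u\text{ is bad}]\le4^z\frac rh+2\cdot4^z\alpha\beta\le2^{-z}+2^{-z-2}\le\frac2r.\tag{2}
$$

**Step 3: a robust cover.** For each rich labelling of $U$, fix a robust cover of least weight. To every other labelling assign the zero function. Let $\mu_A,\mu_1,\mu_2$ be the functions assigned to $S_A,S_1^\circ,S_2^\circ$. Put
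$$
\mu(u)=\mu_A(u)\,\mathbf 1[u\text{ is bad}]+\frac{\mu_1(u)+\mu_2(u)}r.
$$
We claim that, if $S$ is rich, then $\mu$ is a robust cover of $(U[j],S)$.

Let $S'$ be obtained from $S$ by deleting at most $2z$ tokens, and suppose that $(U[j],S')$ does not fool $q$. The vertex $g$ still has a name, so Lemma 7 applies to $S'$ and gives a state $\hat q$. Put $T=R_{U,S'_A}(\hat q)$. Then $T\subseteq R_{U[j],S'}(q)$, and $\mu_A(T)\ge1$ because $\mu_A$ is robust. If every state in $T$ is bad, it follows that $\mu(R_{U[j],S'}(q))\ge1$.

Otherwise, take $u\in T$ that is not bad. Property 1 of Lemma 7 says that $S'_L\in D_j(u)$, so (B1) holds. Therefore (B2) fails, that is,
$$
\mathrm{dist}(S_s,D(u))\le z\quad\text{for both }s=1,2.
$$
Choose $s$ such that at most $z$ tokens were deleted in passing from $S_s$ to $S'_s$. Choose $S''\le S_s$ with $S''\in D(u)$ and $|S_s|-|S''|\le z$. Let $S^*$ be the multiset intersection of $S'_s$ and $S''$.

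The labelling $S^*$ lies in $D(u)$ and arises from $S_s$ by deleting at most $2z$ tokens. So it gives every fan vertex a name, and $\mu_s$ covers $(U,(S^*)^\circ)$. Since $S^*\le S'_s$, property 3 of Lemma 7 shows that $(P,S^*)$ does not fool $u$ and that
$$
R_{P,S^*}(u)\subseteq R_{U[j],S'}(q).
$$
Lemma 6 gives $\mu_s(R_{P,S^*}(u))\ge r$. Thus $\mu(R_{U[j],S'}(q))\ge1$, which proves the claim.

**Step 4: the expected weight.** By the claim, $w(U[j],S)\le\mu(Q)$ when $S$ is rich. The same inequality is trivial when $S$ is not rich.

The function $\mu_A$ depends only on $S_A$, whereas badness depends only on $(j,S_L,S_1,S_2)$. Each of $\mu_A,\mu_1,\mu_2$ has expected weight $W$. By independence and (2),
$$
\mathbb E_{j,S}[w(U[j],S)]\le\sum_{u\in Q}\mathbb E[\mu_A(u)]\,\Pr[u\text{ is bad}]+\frac{2W}r\le\frac{4W}r.
$$
Fix a value of $j$ for which the expectation over $S$ is at most $4W/r$, and set $U_{k+1}=U[j]$. ∎

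**Completion of the proof of Theorem 2(b).** Take a random labelling $S$ of $U_K$ of rate $c_K$. We have $C_K\le Bt$. Since every rate is at least $t$, the gadget has at most $B$ vertices.

The number $Y$ of tokens at a given vertex is Poisson with mean at least $t$, so
$$
\Pr[Y\le2z]\le4^z\,\mathbb E[2^{-Y}]\le4^ze^{-t/2}=4^z/B^2.
$$
Thus $S$ fails to be rich with probability at most $4^z/B\le1/4$.

The number of tokens carrying a given name is Poisson with mean $C_K/(n-1)$. A Poisson variable of mean $\theta$ is at least $2$ with probability at most $\theta^2/2$. Since $n\ge B^3$ and $B>10^4$, the probability that some name occurs in two tokens is at most
$$
\frac{C_K^2}{2(n-1)}\le\frac{16\ln^2B}{B}\le\frac14.
$$

With probability at least $1/2$, therefore, $S$ is rich and no name occurs twice. As $w$ is nonnegative, some such $S$ satisfies
$$
w(U_K,S)\le2N(4/r)^K.
$$

We check that this $(U_K,S)$ is realizable. Each used name $v\in[n-1]$ belongs to a unique vertex $a(v)$ of the gadget. For $i\in\{0,1\}$, form a graph $G_i$ on the used names together with $n$, with the following edges:

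- $v\to v'$, of priority $\pi(a(v))$, whenever $(a(v),a(v'))\in E_i$;
- $v\to n$, of priority $\pi(a(v))$, for each used name $v$;
- a loop at $n$, of priority $2-i$.

Every cycle other than the loop at $n$ projects to a closed $E_i$-walk with the same priorities. So $G_0$ is even and $G_1$ is odd, and their paths spell all the even and odd words, respectively. Their priorities are at most $2+2Kh\le d$.

Lemma 5 gives $1\le2N(4/r)^K$, that is, $N\ge2^{(z-2)K-1}$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Put $\xi=2+d/\lg n$ and $\ell=\lceil\lg n\rceil+1$. The binomial coefficient in (1) is at most
$$
\bigl(e(1+\lceil d/2\rceil/\ell)\bigr)^\ell\le(e\xi)^\ell=n^{O(\lg\xi)}.
$$
This proves the upper bound. For the lower bound, it suffices to consider a named separator with $N$ states.

We first recall why $N\ge n$. Consider the even graph $1\to2\to\cdots\to n$ with edges of priority $1$ and a loop of priority $2$ at $n$. For $0\le i<n$, let $q_i$ be the state reached after reading $(1,1)\cdots(i,1)$. None of these states is rejecting. If $q_i=q_{i'}$ with $i<i'$, the automaton accepts
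$$
(1,1)\cdots(i,1)\bigl((i+1,1)\cdots(i',1)\bigr)^\omega,
$$
which encodes a path in an odd graph. So the states $q_i$ are distinct. This proves the lower bound whenever $\xi$ is bounded by an absolute constant.

Now suppose that $\xi$ exceeds a sufficiently large absolute constant. Since $d\le n^2$, the number $n$ is also large, and $\xi\le n^2$. Take
$$
K=\lfloor(\lg n)/30\rfloor,\qquad z=\lfloor(\lg\xi)/60\rfloor,\qquad h=16^z.
$$
Then $h\le\xi^{1/15}\le n^{2/15}$, and therefore
$$
\bigl(19^K(h+3)\bigr)^3\le32^{3K}(2h)^3\le8n^{9/10}\le n,
$$
$$
2Kh+2\le(\xi^{1/15}+2)\lg n\le(\xi-2)\lg n=d.
$$
Theorem 2(b) gives $\lg N\ge(z-2)K-1=\Omega(\lg n\cdot\lg\xi)$. ∎

*Proof of Corollary 3.* We use the chained product of [6, §4.4]. Let $\mathcal M$ be a deterministic parity automaton that is a weak $(n,d)$-separator, with $N$ states and transition priorities in $[d']$.

For an $(n,d)$-graph $G$, take the product of $G$ with $\mathcal M$, restricted to the pairs reachable from some $(v,q_0)$, where $q_0$ is the initial state of $\mathcal M$. Label each edge with the priority of the corresponding transition of $\mathcal M$. This is an $(nN,d')$-graph. If $G$ is even, then so is the product, because a reachable odd cycle would give a rejected infinite path in $G$. Likewise, if $G$ is odd, then so is the product.

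Feed the priorities produced by $\mathcal M$ into the deterministic safety $(nN,d')$-separator given by (1), which has at most $9(nN)^22^{d'}$ states. The result is a deterministic safety weak $(n,d)$-separator with at most $9n^2N^32^{d'}$ states. For $d'=O(\log n)$, Theorem 1 gives
$$
N^3\ge n^{\Omega(\lg(d/\lg n))-O(1)}.
$$
The corollary follows because $d/\lg n\to\infty$. ∎

## 7. Nondeterministic separators: proof of Theorem 4

Kozachinskiy and Vyalyi [10] observed that a nondeterministic automaton reading names can guess a repeated vertex. Without names, we use Seidenberg's proof [11] of the Erdős–Szekeres theorem.

An *even chain of length $k$* in a word of priorities is a sequence of $k$ consecutive nonempty blocks of letters, each with even maximum. Odd chains are defined likewise.

A path in an odd $(n,d)$-graph contains no even chain of length $n$. Otherwise, two of the $n+1$ block boundaries would be at the same vertex, giving a closed walk with even maximum. Similarly, a path in an even $(n,d)$-graph contains no odd chain of length $n$.

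On the other hand, every word of length $n^2$ contains an even or an odd chain of length $n$. To see this, assign to each boundary position $i\in\{0,\dots,n^2\}$ the pair $(e_i,o_i)$ of the greatest lengths of an even and an odd chain ending there. For $i<i'$, the block between these positions extends one of the two chains, so $e_{i'}>e_i$ or $o_{i'}>o_i$. The $n^2+1$ pairs are thus distinct, and they cannot all lie in $\{0,\dots,n-1\}^2$.

Consequently, an automaton is a weak separator if it accepts exactly the words whose first $n^2$ letters contain an even chain of length $n$.

A nondeterministic safety automaton can guess such a chain. It stores the number of letters read, whether the chain has begun, the number of completed blocks, and the maximum in the current block. On completing the $n$th block, it enters a non-rejecting absorbing state. If this has not happened after $n^2$ letters, it rejects. It has $O(n^3d)$ states. ∎

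## 8. Remaining questions

Theorem 1 determines the exponent only up to a constant factor. For strong separators, [6] gives the sharp leading constant $1$, whereas Theorem 2(a) gives $1/(2\lg3)$ for the larger class of deterministic plain weak separators. I do not know the sharp constant for that class.

The results also leave open the intermediate case of weak separators whose nondeterminism can be resolved during a play using knowledge of the game.
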